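\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\mass}{\mathbf M}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\EC}{(\mathbf{EC})_G}
\newcommand{\VE}{(\mathbf{VE})_G}
\newcommand{\LC}{(\mathbf{LC})}

\title[Sobolev compactness and volume expansion]{Compact Sobolev embeddings on non-compact manifolds via volume expansion, without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact group of isometries of a complete non-compact Riemannian manifold $M$ that satisfies local cone inequalities. This curvature-free hypothesis holds on all Hadamard manifolds and all manifolds with bounded geometry. We prove that the subcritical embeddings $W^{1,p}_G(M)\hookrightarrow L^q(M)$, $q>p$, are compact if and only if the volume of the tube of any fixed radius around an orbit diverges as the orbit goes to infinity. This unifies the compactness theorems of Farkas, Krist\'aly and Mester. On Hadamard manifolds it replaces their sufficient condition by a weaker one which is also necessary. We also show that their orbit expansion condition gives compactness as soon as the injectivity radius is positive. Finally, on Hadamard manifolds we decide compactness for all $q\ne p$, and also for $q=p$ in dimensions two and three.

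\medskip
\noindent\textbf{Keywords:} Sobolev embeddings; compactness; isometries; Hadamard manifolds; filling inequalities.

\noindent\textbf{2020 Mathematics Subject Classification:} 46E35, 53C21, 49Q15.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Rellich--Kondrachov theorem fails on $\mathbb R^d$ because a function can be translated to infinity. Strauss \cite{Strauss} and Lions \cite{Lions} showed that radial symmetry restores it, and Hebey and Vaugon \cite{HV} carried this principle to Riemannian manifolds. Our aim is to determine exactly when it holds, on manifolds whose curvature may be unbounded.

Throughout, $(M,g)$ is a complete, connected, non-compact Riemannian manifold of dimension $d\ge2$, and $G$ is a compact subgroup of $\mathrm{Isom}_g(M)$, possibly disconnected or trivial. We write $|E|$ for the volume of $E$ and $B(y,\rho)$ for open balls. The notation $y\to\infty$ means $d_g(x_0,y)\to\infty$ for a fixed $x_0\in M$. The space of $G$-invariant functions in $W^{1,p}(M)$ is denoted by $W_G^{1,p}(M)$. We call $(p,q)$ \emph{admissible} if
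\[
1\le p<q\le\infty\qquad\text{and}\qquad \frac1p-\frac1q<\frac1d .
\]
This includes the Sobolev, Moser--Trudinger and Morrey ranges of \cite{FKM}.

Let $m(y,\rho)$ be the largest number of disjoint balls of radius $\rho$ with centers on the orbit $Gy$. Building on work of Skrzypczak and Tintarev \cite{ST1,ST2}, Farkas, Krist\'aly and Mester \cite{FKM} studied the expansion condition
\begin{description}
\item[$\EC$] for some $\rho>0$, one has $m(y,\rho)\to\infty$ as $y\to\infty$.
\end{description}
They proved two Riemannian results for connected $G$. If $M$ is a Hadamard manifold, then $\EC$ holds precisely when $G$ has a single fixed point, and it implies compactness \cite[Theorem 1.1]{FKM}. If $M$ has \emph{bounded geometry}, meaning a lower Ricci bound and positive injectivity radius, then $\EC$ is equivalent to compactness \cite[Theorem 1.2]{FKM}. Criteria in terms of orbit packings are also known on metric measure spaces, see G\'orka \cite{Gorka} and Dymek \cite{Dymek}.

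On Hadamard manifolds, $\EC$ is not necessary. Indeed, by Donnelly and Li \cite{DL}, the embedding $W^{1,2}(M)\hookrightarrow L^2(M)$ is compact without any symmetry when the sectional curvature tends to $-\infty$. To account for both sources of compactness, we consider the \emph{volume expansion condition}
\begin{description}
\item[$\VE$] for every $\rho>0$, one has $|G\cdot B(y,\rho)|\to\infty$ as $y\to\infty$.
\end{description}
A maximal packing of the orbit gives
\begin{equation}\label{tube}
m(y,\rho)\,|B(y,\rho)|\le |G\cdot B(y,\rho)|\le m(y,\rho)\,|B(y,3\rho)|.
\end{equation}
Thus a tube can be large either because its orbit expands or because the balls themselves are large.

In place of curvature bounds we use the \emph{local cone inequalities} of Gromov \cite{Gromov} and Wenger \cite{W2}. Here $\mass$ denotes the mass of a current.
\begin{description}
\item[$\LC$] There are $r_0>0$ and $L\ge1$ such that, for $1\le k\le d-1$ and $r\le r_0$, every integral $k$-cycle $T$ supported in a ball $B(x,r)$ bounds an integral current $S$ supported in $B(x,Lr)$ with $\mass(S)\le Lr\,\mass(T)$.
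\end{description}
This condition is invariant under bi-Lipschitz changes of the metric. By Lemma \ref{classes}, it holds on
\begin{itemize}
\item Hadamard manifolds and, more generally, simply connected manifolds without focal points;
\item manifolds with bounded geometry;
\item manifolds with positive injectivity radius and sectional curvature bounded from above;
\item all surfaces with positive injectivity radius.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
Let $(M,g)$ satisfy $\LC$, and let $G$ be any compact subgroup of $\mathrm{Isom}_g(M)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\VE$ holds;
\item[(ii)] $W^{1,p}_G(M)$ embeds compactly into $L^q(M)$ for every admissible pair $(p,q)$;
\item[(iii)] $W^{1,p}_G(M)$ embeds compactly into $L^q(M)$ for some admissible pair $(p,q)$.
\end{enumerate}
\end{theorem}

Under $\LC$, balls of a given radius have volume bounded from below, so $\EC$ implies $\VE$ by \eqref{tube}. Under bounded geometry these volumes are also bounded from above, and the two conditions coincide. Hence Theorem \ref{main} contains the compactness statements of \cite[Theorems 1.1 and 1.2]{FKM}; for Randers spaces see Remark \ref{randers}. Example \ref{product} gives a Hadamard manifold where $\VE$ holds, $\EC$ fails, and the symmetry is still needed. Example \ref{sharp} shows that $\LC$ cannot be replaced by the Euclidean Sobolev inequality.

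The usual proofs of compactness rest on coverings by balls with bounded overlap, or on Sobolev inequalities for the restrictions of functions to balls. We have neither tool with uniform constants. The substitute is Proposition \ref{key}: a set of bounded volume and bounded isoperimetric ratio fills half of a ball of definite radius.

For the stronger condition $\EC$, the injectivity radius alone is enough.

\begin{theorem}\label{inj}
If $(M,g)$ has positive injectivity radius and $\EC$ holds, then $W^{1,p}_G(M)$ embeds compactly into $L^q(M)$ for every admissible pair $(p,q)$.
\end{theorem}

Our last result treats the remaining exponents on Hadamard manifolds. Recall that $M$ has \emph{finite Nagata dimension} if there are $n$ and $c$ such that, for every $s>0$, it has a cover by sets of diameter at most $cs$ of which each closed $s$-ball meets at most $n+1$. By J\o rgensen and Lang \cite{JL}, this is true for every Hadamard manifold of dimension two or three.

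\begin{theorem}\label{hadamard}
Let $(M,g)$ be a Hadamard manifold, $1\le p<\infty$ and $1\le q\le\infty$.
\begin{enumerate}
\item[(i)] If $q\ne p$, then $W^{1,p}_G(M)$ embeds compactly into $L^q(M)$ if and only if $(p,q)$ is admissible and $\VE$ holds.
\item[(ii)] If $W^{1,p}_G(M)\hookrightarrow L^p(M)$ is compact, then
\begin{equation}\label{balls}
|B(y,\rho)|\to\infty\ \text{ as }y\to\infty,\quad\text{for every }\rho>0.
\end{equation}
The converse holds when $M$ has finite Nagata dimension, in particular when $d\le3$.
\end{enumerate}
\end{theorem}

In particular, the Laplacian of a Hadamard manifold of dimension at most three has discrete spectrum if and only if \eqref{balls} holds.

These results have two limitations. For $d\ge3$ we do not prove Theorem \ref{main} with $\LC$ replaced by positive injectivity radius. For $q=p$ and infinite Nagata dimension, we claim only the necessity of \eqref{balls}.

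Section \ref{prelim} collects preliminaries and reduces compactness to an isoperimetric statement. The three theorems are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively.

\section{Preliminaries}\label{prelim}

We write $P(E)$ for the perimeter of $E$ and $P(E;A)$ for its perimeter in $A$. A \emph{smooth set} is a non-empty bounded open set with smooth boundary. The content $\mathcal H^k_\infty(X)$ is the infimum of $\sum_l\rho_l^k$ over all countable covers of $X$ by balls of radii $\rho_l>0$. In particular, $\mathcal H^0_\infty(X)<1$ only if $X$ is empty.

We use the compactness, constancy and slicing theorems for integral currents, see Federer \cite{Federer}. Integral currents have compact support, while locally integral ones need not. If $T$ is integral, then $T\res B(x,t)$ is integral for a.e.\ $t$. The slice $\partial(T\res B(x,t))-(\partial T)\res B(x,t)$ is supported in $\spt T\cap\partial B(x,t)$, and for a.e.\ $t$ its mass is at most $\frac{d}{dt}\mass(T\res B(x,t))$.

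When $M$ is oriented, $[E]$ denotes the $d$-current of a bounded set $E$ of finite perimeter, so that $\mass(\partial[E])=P(E)$. Since $M$ is connected and non-compact, $[E]$ is the only integral current with boundary $\partial[E]$.

\begin{lemma}\label{classes}
All four classes of manifolds listed before Theorem \ref{main} satisfy $\LC$.
\end{lemma}

\begin{proof}
In the first and third classes there is $r_0>0$, smaller than the injectivity radius, such that every Jacobi field along a unit speed geodesic with $J(0)=0$ has non-decreasing norm on $[0,r_0]$. The maps $\exp_xv\mapsto\exp_x(tv)$, $0\le t\le1$, therefore do not increase lengths in $B(x,r_0)$. The geodesic cone over $T$ gives $\LC$ with $L=1$.

Under bounded geometry, balls of a fixed radius admit uniformly bi-Lipschitz charts \cite{AC}, and we take Euclidean cones.

Finally, let $d=2$ and let $2r$ be smaller than the injectivity radius. A $1$-cycle in the disc $B(x,r)$ is the boundary of an integer-valued $BV$ function supported in this disc. Every geodesic leaves the disc within time $2r$, so Santal\'o's formula gives $|E|\le CrP(E)$ for its subsets. We apply this to the level sets of the function.
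\end{proof}

Compactness will be deduced from the following two properties.
\begin{description}
\item[$(\mathbf I)$] There are $v_0,D_0>0$ such that $|E|^{1-1/d}\le D_0P(E)$ for all bounded sets with $|E|\le v_0$.
\item[$(\mathbf J)_G$] For all $V,\Lambda>0$ there is $R>0$ such that $P(E)\ge\Lambda|E|$ for every $G$-invariant smooth set $E\subset M\setminus B(x_0,R)$ with $|E|\le V$.
\end{description}
Applying $(\mathbf I)$ to balls and integrating in the radius, we find $c_0>0$ with
\begin{equation}\label{lower}
|B(x,r)|\ge c_0r^d\qquad(x\in M,\ 0<r\le1).
\end{equation}

\begin{lemma}\label{reduction}
If $(\mathbf I)$ and $(\mathbf J)_G$ hold, then $W^{1,p}_G(M)$ embeds compactly into $L^q(M)$ for every admissible pair $(p,q)$.
\end{lemma}

\begin{proof}
Put $\gamma=\frac1d-\frac1p+\frac1q>0$. For compactly supported Lipschitz functions $w$ with $|\{w\ne0\}|\le v_0$, property $(\mathbf I)$ gives the P\'olya--Szeg\H{o} inequality for the Euclidean rearrangement, up to a constant. The Sobolev inequality on a Euclidean ball then yields
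\begin{equation}\label{FK}
\|w\|_{L^q}\le C\,|\{w\ne0\}|^{\gamma}\,\|\nabla w\|_{L^p}.
\end{equation}

Fix $\delta>0$, set $V=(2/\delta)^p$, take $\Lambda\ge V/v_0$, and let $R$ be given by $(\mathbf J)_G$. Let $u\in C_0^\infty(M)$ be $G$-invariant and zero on $B(x_0,R)$, with $\|u\|_{W^{1,p}}\le1$. For $t\ge\delta/2$ the set $E_t=\{|u|>t\}$ has volume at most $V$, and for a.e.\ $t$ it is smooth or empty. By the co-area formula and H\"older's inequality,
\[
\frac\delta2\,\Lambda|E_\delta|\le\int_{\delta/2}^{\delta}P(E_t)\,dt\le\int_{E_{\delta/2}}|\nabla u|\,dv_g\le V^{1-1/p}.
\]
Hence $|E_\delta|\le V/\Lambda$. Writing $|u|=\min\{|u|,\delta\}+(|u|-\delta)_+$ and using \eqref{FK}, we obtain
\[
\|u\|_{L^q}\le\delta^{1-p/q}+C(V/\Lambda)^\gamma .
\]
The right side can be made arbitrarily small by choosing first $\delta$ and then $\Lambda$.

Take a $G$-invariant $\zeta\in C_0^\infty(M;[0,1])$ with $\zeta=1$ on $B(x_0,R)$ and $|\nabla\zeta|\le1$. Averaging over $G$ shows that invariant test functions are dense in $W^{1,p}_G(M)$. Thus $u\mapsto(1-\zeta)u$ has arbitrarily small norm from $W_G^{1,p}(M)$ to $L^q(M)$. The map $u\mapsto\zeta u$ is compact by the Rellich--Kondrachov theorem. So the embedding is a norm limit of compact operators.
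\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

In this section $\LC$ is assumed, and constants may depend on $d$, $r_0$ and $L$. Through the proof of Proposition \ref{key} we also assume that $M$ is oriented.

The first lemma is the isoperimetric inequality of Gromov \cite{Gromov} and Wenger \cite{W1,W2}. We include a proof of the form that we need.

\begin{lemma}\label{iso}
There are $\nu,D>0$ such that, for $1\le k\le d-1$, every integral $k$-cycle $T$ with $\mass(T)\le\nu$ bounds an integral current of mass at most $D\mass(T)^{1+1/k}$, supported within distance $D\mass(T)^{1/k}$ of $\spt T$.
\end{lemma}

\begin{proof}
We argue by induction on $k$. Let $\mu=\mass(T)>0$ and $0<r\le\min\{1,r_0/2\}$. By compactness and lower semicontinuity, some locally integral $(k+1)$-current $S$ minimizes
\[
\mass(T-\partial S)+\frac{\mass(S)}{4Lr}.
\]
Put $Z=T-\partial S$. Comparison with the zero current gives $\mass(Z)\le\mu$ and $\mass(S)\le4Lr\mu$.

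Suppose that $x\in\spt Z$. For $0<t\le r$ let $Z_t=Z\res B(x,t)$ and $\beta(t)=\mass(Z_t)>0$. If $Y$ is an integral current supported in $B(x,2r)$ with $\partial Y=\partial Z_t$, then $\LC$ gives $Z_t-Y=\partial U$ with $\mass(U)\le2Lr(\beta(t)+\mass(Y))$. Comparing $S$ with $S+U$, we get $\beta(t)\le\mass(Y)+\frac12(\beta(t)+\mass(Y))$, that is,
\begin{equation}\label{quasi}
\beta(t)\le3\mass(Y).
\end{equation}

If $k=1$, this excludes $\partial Z_t=0$, so $\beta'\ge1$ a.e. If $k\ge2$, there is $c>0$ such that for a.e.\ $t$ one of two cases occurs. Either $\beta'(t)\ge cr^{k-1}$, or the induction hypothesis fills $\partial Z_t$ inside $B(x,2r)$, and then \eqref{quasi} gives $\beta(t)\le C\beta'(t)^{k/(k-1)}$. Unless $\beta(r)\ge r^k$, both cases bound $(\beta^{1/k})'$ from below by a positive constant. Thus for every $k$ we obtain $\mu\ge\beta(r)\ge c_1r^k$, with $c_1>0$ independent of $r$.

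Choose $r=(2\mu/c_1)^{1/k}$, which is allowed if $\nu$ is small. Then $Z=0$. So $S$ is a filling of $T$ of least mass, and $\mass(S)\le C_1\mu^{1+1/k}$.

It remains to locate $\spt S$. Let $x\in\spt S$ and put $\theta(t)=\mass(S\res B(x,t))$ for $0<t<d_g(x,\spt T)$. We claim that $\theta\le C_1(\theta')^{1+1/k}$ a.e. If $\theta'\le\nu$, this follows from minimality and the mass bound just proved, applied to the slice. If $\theta'>\nu$, it follows from $\theta\le C_1\nu^{1+1/k}$. Integration gives $ct^{k+1}\le\theta(t)\le C_1\mu^{1+1/k}$. Hence $d_g(x,\spt T)\le C\mu^{1/k}$, and in particular $\spt S$ is compact.
\end{proof}

Taking $T=\partial[E]$, we see that every bounded set satisfies either $P(E)>\nu$ or $|E|\le DP(E)^{d/(d-1)}$. Therefore $(\mathbf I)$ and \eqref{lower} hold.

The next lemma is a relative isoperimetric inequality that needs no upper bound on the volume of the ball.

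\begin{lemma}\label{relative}
There is $\varepsilon_0>0$ with the following property. If $E$ is smooth, $r\le1$ and $|E\cap B(x,r)|=\frac12|B(x,r)|$, then $P(E;B(x,3r))\ge\varepsilon_0r^{d-1}$.
\end{lemma}

\begin{proof}
Suppose that $P(E;B(x,3r))<\varepsilon_0r^{d-1}$, with $\varepsilon_0$ small. For some $t\in(2r,3r)$, the current $Z_t=(\partial[E])\res B(x,t)$ is integral and $\mass(\partial Z_t)\le\varepsilon_0r^{d-2}$.

If $d=2$, then $\partial Z_t=0$ and we put $Y=0$. If $d\ge3$, Lemma \ref{iso} gives $Y$ with $\partial Y=\partial Z_t$ and $\mass(Y)\le D\varepsilon_0r^{d-1}$, supported within distance $D\varepsilon_0^{1/(d-2)}r<r$ of $\partial B(x,t)$. In both cases $Y$ vanishes in $B(x,r)$. By Lemma \ref{iso} again, $Z_t-Y=\partial U$ with $\mass(U)\le C\varepsilon_0r^d$.

The current $[E]-U$ has no boundary in the connected set $B(x,r)$, so it has constant integer multiplicity $n$ there. Consequently,
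\[
C\varepsilon_0r^d\ge\mass(U)\ge\int_{B(x,r)}|\mathbf 1_E-n|\,dv_g\ge\tfrac12|B(x,r)|\ge\tfrac12c_0r^d .
\]
This is impossible for small $\varepsilon_0$.
\end{proof}

Without a lower curvature bound, a set of small $d$-dimensional content may have large volume. The following lemma excludes this when the perimeter and the covering numbers are controlled. Its proof adapts the induction by slicing with which Wenger \cite{W2} compares weak and flat convergence.

\begin{lemma}\label{content}
Let $1\le k\le d$, let $A,\varepsilon>0$, and let $N:(0,\infty)\to\mathbb N$ be a function. There is $\eta>0$ with the following property. Let $T$ be an integral $k$-current such that
\[
\mass(\partial T)\le A,\qquad \mathcal H^k_\infty(\spt T)<\eta,
\]
and such that $\spt T$ can be covered by $N(\delta)$ balls of radius $\delta$ for every $\delta>0$. Then $\partial T$ bounds an integral current of mass at most $\varepsilon$, supported within distance $\varepsilon$ of $\spt T$.
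\end{lemma}

\begin{proof}
We use induction on $k$. Put $Z=\partial T$, and fix $\delta\le r_0/3$ with $4L\delta(A+1)\le\varepsilon/2$. Write $N_0=N(\delta)$. Cover $\spt T$ by at most $N_0$ balls $B(x_i,\delta)$, each meeting $\spt T$. Choose radii $t_i\in(\delta,2\delta)$ independently and uniformly at random, and set
\[
C_i=B(x_i,t_i)\setminus\bigcup_{j<i}B(x_j,t_j),\qquad Q_i=\partial(T\res C_i)-Z\res C_i .
\]
Almost surely $T\res C_i$ and $Z\res C_i$ are integral. Then $Q_i$ is an integral $(k-1)$-current supported in $\spt T\cap\partial C_i$.

For $k\ge2$ we have $\partial Q_i=-\partial(Z\res C_i)$. The current $Z\res C_i$ is obtained from the cycle $Z$ by at most $N_0$ restrictions to a ball or its complement. By slicing, each restriction raises the expected boundary mass by at most $A/\delta$. So the expectation of $\sum_i\mass(\partial Q_i)$ is at most $N_0^2A/\delta$.

Next, cover $\spt T$ by balls of radii $\rho_l$ with $\sum_l\rho_l^k<\eta$. The $l$-th ball meets one of the spheres $\partial B(x_i,t_i)$ with probability at most $2N_0\rho_l/\delta$. Hence the sum of $\rho_l^{k-1}$ over the balls that are met has expectation less than $2N_0\eta/\delta$. By Markov's inequality, we can fix the radii so that for all $i$,
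\begin{equation}\label{slices}
\mathcal H_\infty^{k-1}(\spt Q_i)\le\frac{6N_0\eta}{\delta}
\qquad\text{and, if }k\ge2,\qquad
\mass(\partial Q_i)\le\frac{3N_0^2A}{\delta}.
\end{equation}

Let $k=1$ and $\eta<\delta/(6N_0)$. Then $Q_i=0$, so the multiplicities of $Z\res C_i=\partial(T\res C_i)$ add up to zero. Joining the points of $Z\res C_i$ to $x_i$ by minimizing segments, we fill $Z$ with mass at most $2\delta A$, within distance $3\delta$ of $\spt T$.

Let $k\ge2$ and $0<\varepsilon'<\min\{\delta,1/N_0\}$. The sets $\spt Q_i$ inherit the covering bounds of $\spt T$. If $\eta$ is small enough, \eqref{slices} and the induction hypothesis give currents $Y_i$ with $\partial Y_i=\partial Q_i$ and $\mass(Y_i)\le\varepsilon'$, supported within distance $\varepsilon'$ of $\spt Q_i$. We decompose
\[
Z=\sum_i(Z\res C_i+Y_i)-\sum_iY_i .
\]
Each $Z\res C_i+Y_i$ is a cycle supported in $B(x_i,3\delta)$. By $\LC$, these cycles have fillings of total mass at most $3L\delta(A+1)\le\varepsilon/2$, supported within distance $4L\delta$ of $\spt T$. The remaining term $\sum_iY_i$ is a cycle of mass at most $N_0\varepsilon'$. If $\varepsilon'$ was chosen small enough, Lemma \ref{iso} fills it with mass at most $\varepsilon/2$, within distance $\varepsilon$ of $\spt T$. This completes the induction.
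\end{proof}

We can now prove the central estimate. In $\mathbb R^d$, statements of this kind go back to Lieb \cite{Lieb}.

\begin{proposition}\label{key}
For all $V,\Lambda>0$ there is $\rho\in(0,1]$ such that every smooth set $E$ with $|E|\le V$ and $P(E)\le\Lambda|E|$ contains a point $x$ with
\[
|E\cap B(x,r)|\ge\tfrac12|B(x,r)|\qquad\text{for all }0<r\le\rho .
\]
\end{proposition}

\begin{proof}
We first show that $\mathcal H^d_\infty(\overline E)\ge\eta$ for some $\eta>0$ independent of $E$.

Let $F$ minimize $P(F)-2\Lambda|F|$ among the measurable subsets of $E$. The value at $E$ is negative, so $|F|>0$ and $P(F)\le2\Lambda V$. For $x\in\spt[F]$ put $v(t)=|F\cap B(x,t)|>0$. Comparison with $F\setminus B(x,t)$ gives
\[
P(F\cap B(x,t))\le2v'(t)+2\Lambda v(t)\qquad\text{for a.e. }t .
\]
By $(\mathbf I)$, it follows that $v^{1-1/d}\le4D_0v'$ as long as $v\le v_1:=\min\{v_0,(4D_0\Lambda)^{-d}\}$. Hence
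\[
v(t)\ge\phi(t):=\min\big\{v_1,(t/(4dD_0))^d\big\}\qquad(t>0).
\]
Thus $|F|\ge v_1$, and a maximal $\delta$-separated subset of $\spt[F]$ has at most $N(\delta):=\lceil V/\phi(\delta/2)\rceil$ points.

Let $\eta$ be given by Lemma \ref{content} for this $N$, with $k=d$, $A=2\Lambda V$ and $\varepsilon=v_1/2$. The only filling of $\partial[F]$ is $[F]$, and its mass exceeds $\varepsilon$. Therefore $\mathcal H^d_\infty(\overline E)\ge\mathcal H^d_\infty(\spt[F])\ge\eta$.

Now suppose that the conclusion fails for $E$ and some $\rho\le1$. For $x\in E$, the ratio $|E\cap B(x,r)|/|B(x,r)|$ is continuous in $r$ and equals $1$ for small $r$. So it equals $\frac12$ at some $r_x\le\rho$. The $5r$-covering lemma gives disjoint balls $B(x_i,3r_{x_i})$ such that the balls $B(x_i,15r_{x_i})$ cover $E$. Since $\mathcal H^d_\infty(\partial E)=0$, Lemma \ref{relative} yields
\[
\eta\le\sum_i(15r_{x_i})^d\le\frac{15^d\rho}{\varepsilon_0}\sum_iP(E;B(x_i,3r_{x_i}))\le\frac{15^d\Lambda V}{\varepsilon_0}\,\rho .
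\]
Thus every $\rho\le1$ smaller than $\varepsilon_0\eta/(15^d\Lambda V)$ has the required property.
\end{proof}

Suppose now that $M$ is not orientable. By $\LC$, every loop in a ball of radius $r_0$ is null-homologous in $M$, so such balls are orientable. The orientation double cover therefore maps balls of radius at most $r_0$ bijectively and locally isometrically onto balls, and it satisfies $\LC$ with radius $r_0/L$. Lifting a set doubles its volume and its perimeter. Hence $(\mathbf I)$, \eqref{lower} and Proposition \ref{key} hold on $M$ as well.

\begin{proof}[Proof of Theorem \ref{main}]
\underline{(i)$\Rightarrow$(ii).} By Lemma \ref{reduction}, it suffices to verify $(\mathbf J)_G$. Let $E$ be a $G$-invariant smooth set with $|E|\le V$ and $P(E)<\Lambda|E|$. Take $\rho$ and $x\in E$ from Proposition \ref{key}. Then $|B(x,\rho)|\le2V$. By invariance and \eqref{lower}, every ball of radius $\rho/3$ centered on $Gx$ meets $E$ in volume at least $\frac12c_0(\rho/3)^d$. This bounds $m(x,\rho/3)$, and \eqref{tube} gives
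\[
|G\cdot B(x,\rho/3)|\le m(x,\rho/3)\,|B(x,\rho)|\le\frac{4V^2}{c_0(\rho/3)^d}.
\]
Since $\rho$ is independent of $E$, condition $\VE$ places $x$ in a ball $B(x_0,R)$ that is independent of $E$. This proves $(\mathbf J)_G$.

\underline{(ii)$\Rightarrow$(iii).} This is immediate.

\underline{(iii)$\Rightarrow$(i).} Suppose that $y_n\to\infty$ while $|G\cdot B(y_n,\rho)|$ stays bounded. The functions
\begin{equation}\label{test}
u_n=\big(\rho-d_g(\cdot,Gy_n)\big)_+
\end{equation}
are bounded in $W^{1,p}_G(M)$. They tend to zero pointwise, because $G$ is compact. On the other hand, $u_n\ge\rho/2$ on $B(y_n,\rho/2)$, so $\inf_n\|u_n\|_{L^q}>0$ by \eqref{lower}. Hence no subsequence converges in $L^q(M)$.
\end{proof}

\begin{remark}\label{randers}
Let $F(x,y)=\sqrt{g_x(y,y)}+\beta_x(y)$ be a Randers metric with $\sup_M\|\beta\|_g<1$, where $g$ satisfies $\LC$. Isometries of $F$ preserve $F(x,y)+F(x,-y)$, and hence $g$. The distances, volumes and Sobolev norms of $F$ and $g$ are comparable, see \cite[Section 5]{FKM}. So Theorem \ref{main} holds on $(M,F)$, with $\VE$ expressed through Finsler balls and volumes. This sharpens \cite[Theorem 1.3]{FKM} to a characterization.
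\end{remark}

The next example shows that the Sobolev inequality alone is not enough for Theorem \ref{main}.

\begin{example}\label{sharp}
Fix $1\le p<d$. Let $H$ be a rotationally symmetric Hadamard manifold whose curvature is at most $-1$ and tends to $-\infty$. Remove from $H$ the central ball bounded by a unit round sphere, and call the result $H'$. Choose a locally finite set $\{x_i\}\subset\mathbb R^d$ whose distance from $x$ tends to zero as $x\to\infty$. Choose $\epsilon_i>0$ so that the balls $B(x_i,3\epsilon_i)$ are disjoint and $\sum_i\epsilon_i^{d-p}<\infty$. Form $M$ by replacing each $B(x_i,\epsilon_i)$ with a copy of $H'$ scaled by $\epsilon_i$, smoothing all seams in the same way up to scale.

The inequality $\|u\|_{L^{d/(d-1)}}\le C\|\nabla u\|_{L^1}$ for compactly supported $u$ holds on the perforated Euclidean space and on each scaled copy of $H'$, with one constant. To see this, extend $u$ across the removed balls using the Poincar\'e inequality on the adjacent annuli; the constants do not depend on the scale. Summing, we get the same inequality on $M$.

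As $y\to\infty$, the ball $B(y,\rho)$ contains a ball of radius $\rho/4$ that lies in an attached end and on which the curvature tends to $-\infty$. So $\VE$ holds for the trivial group.

Now multiply the translates of a bump function on $\mathbb R^d$ by a cut-off that vanishes on each $B(x_i,2\epsilon_i)$, equals $1$ outside the balls $B(x_i,3\epsilon_i)$, and has gradient at most $1/\epsilon_i$ in between. The resulting functions on $M$ are bounded in $W^{1,p}(M)$ and escape to infinity with $L^q$-norms bounded from below. The embedding is therefore not compact.
\end{example}

\section{Proof of Theorem \ref{inj}}\label{s4}

Decreasing $\rho$ preserves $\EC$, so we may assume that $2\rho$ is smaller than the injectivity radius. By Croke's isoperimetric inequality \cite{Croke}, there is $D=D(d)$ such that $|F|^{1-1/d}\le DP(F)$ for every set $F$ contained in a ball of radius $\rho$.

We first prove an isoperimetric analogue of the vanishing lemma of P.-L.~Lions. Fix $a_0>0$ such that $2^{d+1}Da_0\le1$ and $a_0^d$ is smaller than the volume of the Euclidean unit ball. We claim that there is $C=C(d)$ such that, for $0<a\le a_0$ and every smooth set $E$,
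\begin{equation}\label{vanishing}
\sup_{x\in E}|E\cap B(x,\rho)|\le(a\rho/10)^d\quad\Longrightarrow\quad|E|\le Ca\rho\,P(E).
\end{equation}

For $x\in E$ put $v(t)=|E\cap B(x,t)|$. Let $r=r_x$ be the largest number in $(0,\rho]$ with $v(r)\ge(ar)^d$. Then $r\le\rho/10$, and $v(t)\le(at)^d$ on $[r,\rho]$. For a.e.\ $t\in(r,2r)$, Croke's inequality gives
\[
(ar)^{d-1}\le v(t)^{1-1/d}\le D\big(v'(t)+P(E;B(x,2r))\big).
\]
The mean of $Dv'$ over $(r,2r)$ is at most $D(2ar)^d/r\le\frac12(ar)^{d-1}$. Hence $(ar)^{d-1}\le2DP(E;B(x,2r))$, and so
\[
v(10r)\le(10ar)^d\le Ca\rho\,P(E;B(x,2r)).
\]
The $5r$-covering lemma, applied to the balls $B(x,2r_x)$, now proves \eqref{vanishing}.

If $|E|\le(a_0\rho/10)^d$, we may take $a=10|E|^{1/d}/\rho$ in \eqref{vanishing}. This gives $(\mathbf I)$ for smooth sets, and hence for all bounded sets by approximation.

Next, let $E$ be a $G$-invariant smooth set with $|E|\le V$ and $P(E)<\Lambda|E|$. Fix $a\le a_0$ with $Ca\rho\Lambda\le1$. By \eqref{vanishing}, some $x\in E$ satisfies $|E\cap B(x,\rho)|>(a\rho/10)^d$. By invariance, $m(x,\rho)\le V(a\rho/10)^{-d}$. So $\EC$ places $x$ in a ball independent of $E$. Thus $(\mathbf J)_G$ holds, and Lemma \ref{reduction} completes the proof.\hfill$\square$

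\section{Sobolev embeddings on Hadamard manifolds}\label{s5}

Let $M$ be a Hadamard manifold. By Cartan's fixed point theorem, we may assume that $G$ fixes $x_0$.

\subsection{Proof of Theorem \ref{hadamard}(i)}
In view of Theorem \ref{main} and Lemma \ref{classes}, it remains to exclude the non-admissible pairs with $q\neq p$.

Let $\frac1p-\frac1q\ge\frac1d$. The functions $n^{d/p-1}(1-n\,d_g(x_0,\cdot))_+$ are bounded in $W^{1,p}_G(M)$ and tend to zero a.e., while their $L^q$-norms are bounded from below. So there is no compact embedding.

Let $q<p$, and suppose that there is a continuous embedding. Put $v(R)=|B(x_0,R)|$. Testing with radial cut-off functions gives
\[
v(R)\le C\delta^{-q}\,v(R+\delta)^{q/p}\qquad(R>0,\ 0<\delta\le1).
\]
We iterate this with $\delta=2^{-j}$, $j\ge0$. Since $v(R+2)<\infty$, we obtain $v(R)\le\prod_{j\ge0}(C2^{jq})^{(q/p)^j}$. This bound is finite and independent of $R$, whereas $M$ has infinite volume, a contradiction.\hfill$\square$

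\subsection{Proof of Theorem \ref{hadamard}(ii)}
\emph{Necessity.} For $u\in C_0^\infty(M)$ put $\bar u=(\int_G|u\circ\xi|^p\,d\xi)^{1/p}$, where $d\xi$ is the normalized Haar measure. This invariant Lipschitz function satisfies $|\nabla\bar u|^p\le\int_G|\nabla u|^p\circ\xi\,d\xi$. It has the same $L^p$-norm as $u$ on $M$ and on each set $M\setminus B(x_0,R)$. So compactness on $W_G^{1,p}(M)$ forces $\|u\|_{L^p(M\setminus B(x_0,R))}\to0$ as $R\to\infty$, uniformly on the unit ball of $W^{1,p}(M)$. If \eqref{balls} failed, the functions \eqref{test} for the trivial group would contradict this.

\smallskip
\emph{Sufficiency.} We may take $G$ to be trivial. By the proof of Theorem \ref{main}, \eqref{balls} implies $(\mathbf J)_G$, which extends by approximation to bounded sets of finite perimeter. The task is to remove the volume restriction from $(\mathbf J)_G$. The idea that finite Nagata dimension upgrades a sub-Euclidean isoperimetric inequality to a linear one is due to Peteranderl \cite{Pet}. We give a direct argument with differential forms.

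Fix $s>0$; below, $C$ is independent of $s$. From the cover in the definition of Nagata dimension we obtain a locally finite smooth partition of unity $(\varphi_i)$ with $|\nabla\varphi_i|\le C/s$. Its supports have diameter at most $Cs$, and each point lies in at most $n+1$ of them. Let $\mathcal N$ be the nerve of the supports, built from standard simplices. The map $\Phi=(\varphi_i):M\to\mathcal N$ sends a neighborhood of each point smoothly into one closed simplex, and $|d\Phi|\le C/s$.

Choose $y_i\in\spt\varphi_i$. For $t=(t_i)\in\mathcal N$, let $b(t)$ be the minimum point of $\frac12\sum_it_i\,d_g(\cdot,y_i)^2$. This function has Hessian at least $g$, and $b(t)$ lies within $Cs$ of the points $y_i$ of any simplex containing $t$. The implicit function theorem, applied to $\sum_it_i\exp_b^{-1}y_i=0$, shows that $b$ is smooth on each closed simplex, with $|db|\le Cs$. Thus $\Psi=b\circ\Phi$ is smooth, $|d\Psi|\le C$ and $d_g(x,\Psi(x))\le Cs$.

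Let $\omega$ be the volume form of $M$. By convexity of the distance, the geodesic homotopy from $\Psi$ to the identity has spatial derivative at most $C$ and speed at most $Cs$. The homotopy formula gives
\[
\omega-\Psi^*\omega=d\alpha_1,\qquad|\alpha_1|\le Cs .
\]

The piecewise smooth form $b^*\omega$ on $\mathcal N$ is closed and bounded by $Cs^d$. Dupont's simplicial de Rham homotopy \cite{Dupont} gives
\[
b^*\omega=d\alpha_2+\sum_{\dim\Delta=d}\Big(\int_\Delta b^*\omega\Big)W_\Delta,\qquad|\alpha_2|\le Cs^d,
\]
where $W_\Delta$ are the Whitney forms and $\alpha_2$ is piecewise smooth and compatible with restriction to faces. The bound on $\alpha_2$ holds because, on each simplex, this homotopy is a fixed finite sum of Whitney forms wedged with iterated radial homotopy operators, and $\dim\mathcal N\le n$. Hence $\alpha=\alpha_1+\Phi^*\alpha_2$ is smooth and
\begin{equation}\label{primitive}
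|\alpha|\le Cs,\qquad \omega-d\alpha=\sum_{\dim\Delta=d}\Big(\int_\Delta b^*\omega\Big)\Phi^*W_\Delta .
\end{equation}

The current $b_\#[\Delta]$ is given by an integer-valued $BV$ function $f_\Delta$ with $\int_M|f_\Delta|\,dv_g\le Cs^d$ and total variation at most $Cs^{d-1}$. Its support goes to infinity with $\Delta$. Apply $(\mathbf J)_G$ with $V=Cs^d$ to the sets $\{\pm f_\Delta\ge j\}$, $j\ge1$. For every $\Lambda$ and all but finitely many $\Delta$, we obtain
\[
\Big|\int_\Delta b^*\omega\Big|\le\int_M|f_\Delta|\,dv_g\le\frac{Cs^{d-1}}{\Lambda}.
\]
At a given point, only a bounded number of nearby simplices contribute to \eqref{primitive}, and $|\Phi^*W_\Delta|\le Cs^{-d}$. Therefore $d\alpha\ge\frac12\omega$ outside a compact set. For $u\in C_0^\infty(M)$ supported outside this set, Stokes' theorem gives
\[
\frac12\int_M|u|^p\,dv_g\le\int_M|u|^p\,d\alpha\le Cps\int_M|u|^{p-1}|\nabla u|\,dv_g .
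\]
Hence $\|u\|_{L^p}\le2Cps\|\nabla u\|_{L^p}$. Since $s$ is arbitrary, the cut-off argument at the end of the proof of Lemma \ref{reduction} shows that the embedding is compact.\hfill$\square$

\begin{example}\label{product}
Let $H$ be a Hadamard manifold of dimension at least two whose curvature tends to $-\infty$. Let $M=H\times\mathbb R^l$ with $l\ge2$, and let $G=SO(l)$ act on the second factor. The fixed point set $H\times\{0\}$ is unbounded, so $\EC$ fails. Translations of $\mathbb R^l$ show that $W^{1,p}(M)$ has no compact embedding into any $L^q(M)$.

However, $G\cdot B((y,z),\rho)$ contains $B_H(y,\rho/2)\times\big(G\cdot B_{\mathbb R^l}(z,\rho/2)\big)$. Both factors have volume bounded from below. The volume of the first diverges as $y\to\infty$, and that of the second diverges as $z\to\infty$. So $\VE$ holds, while \eqref{balls} fails. By Theorem \ref{hadamard}, $W_G^{1,p}(M)$ embeds compactly into $L^q(M)$ exactly for the admissible pairs $(p,q)$.
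\end{example}

\end{document}
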